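\documentclass[10pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\SSS}{\mathbb S}
\newcommand{\II}{\mathbb I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\rn}{\mathrm n}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}

\title{Martingale solutions of the compressible Navier--Stokes equations\\ that obey the friction law}
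\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct martingale solutions of the three-dimensional stochastic compressible Navier--Stokes equations with slip of friction type. The initial law is any law with finite energy and positive mass almost surely. The adiabatic exponent satisfies $\gamma>9/8$ in $C^{1,1}$ domains and $\gamma>3/2$ in Lipschitz domains. The solutions have an integrable wall traction, and the friction law holds pointwise almost everywhere on the part of the wall in contact with the fluid. For $\gamma>3$, a $C^{1,1}$ domain and a square integrable threshold, the law holds almost everywhere on the whole wall, vacuum included, and the defect in the energy balance is singular in time.
\end{abstract}

\section{Introduction}
Let $D\subset\RR^3$ be a bounded Lipschitz domain with outer normal $\rn$. Put $Q=(0,T)\times D$ and $\Sigma=(0,T)\times\partial D$. Our subject is the system
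\begin{align}
&d\rho+\dv(\rho u)\,dt=0&&\text{in }Q,\label{eq:mass}\\
&d(\rho u)+\dv(\rho u\otimes u)\,dt=\dv\mathbb T\,dt+\textstyle\sum_kG_k(x,\rho,\rho u)\,dW_k&&\text{in }Q,\\
&u\cdot\rn=0&&\text{on }\Sigma,\\
&|(\mathbb T\rn)_\tau|\le g,\qquad(\mathbb T\rn)_\tau\cdot u+g|u|=0&&\text{on }\Sigma.\label{eq:fric}
\end{align}
The subscript $\tau$ marks the tangential part, and $g\ge0$ is a given threshold. The stress is $\mathbb T=\SSS(\nabla u)-p(\rho)\II$, with
\[
\SSS(\nabla u)=\mu\big(\nabla u+\nabla u^T-\tfrac23\dv u\,\II\big)+\lambda\dv u\,\II,\qquad p(\rho)=a\rho^\gamma,\qquad \mu,a>0,\quad\lambda\ge0.
\]
The $W_k$ are independent Brownian motions. The coefficients $G_k(x,\rho,q)$ are Borel, continuous in $(\rho,q)$, and satisfy
\begin{equation}\label{eq:G}
|G_k(x,\rho,q)|\le g_k(\rho+|q|),\qquad\textstyle\sum_kg_k^2<\infty.
\end{equation}

\subsection{Motivation and previous results}
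Deterministic finite energy weak solutions were constructed by Lions \cite{Lio98} and, for $\gamma>3/2$, by Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP01}. Recently Hong, Peng and Zhu \cite{HPZ26} reached $\gamma>4/3$ on the torus, and Liu and Zhang \cite{LZ26} reached $\gamma>9/8$ on $\RR^3$. Martingale solutions for $\gamma>3/2$ were obtained in \cite{BH16,BFH18} on the torus and in \cite{Smi17} with no slip.

Condition \eqref{eq:fric} goes back to Fujita \cite{Fuj94}. For compressible fluids it was treated by Ne\v casov\'a, Ogorza\l y and Scherz \cite{NOS23} without noise and by Tsuboya \cite{Tsu26} with noise. The latter paper is our starting point. Its Theorem 1.3 assumes $\gamma>3/2$, a $C^{2+\nu}$ boundary, a nonzero $g\in L^2(\Sigma)$, Lipschitz noise coefficients of class $C^1$, four moments of the initial energy, and deterministic bounds on the mass.

In \cite{NOS23,Tsu26} the boundary condition is encoded in one inequality that merges the balances of momentum and energy. The law \eqref{eq:fric} is recovered from it only for regular solutions. The obstacle is that the velocity is not known to be compact in time where the density vanishes. The same law, written as $(\mathbb T\rn)_\tau\cdot\varphi\ge g|u|-g|u+\varphi|$, is studied in \cite{NOS24} for dissipative solutions of a more general model. There $|u+\varphi|$ is obtained only through a Young measure, and its identification is stated as an open problem.

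We identify this term for the Newtonian isentropic fluid: on the wetted part of the wall for all exponents that we treat, and on the whole wall for $\gamma>3$. As far as we know, this is new even without noise. We also weaken each of the hypotheses of \cite{Tsu26} listed above.

\subsection{Notation}
We write $\|\cdot\|_r$ for the norm of $L^r(D)$ and $L^r_tX$ for $L^r(0,T;X)$, and we usually omit differentials. The spaces $H^1_\rn$ and $\cV$ consist of the $H^1$, respectively Lipschitz, vector fields on $D$ with zero normal trace. Put $d(x)=\operatorname{dist}(x,\partial D)$ and
\[
P(\rho)=\frac{a\rho^\gamma}{\gamma-1},\qquad E(\rho,q)=\int_D\frac{|q|^2}{2\rho}+P(\rho),\qquad\cD(u)=\int_D\SSS(\nabla u):\nabla u+\int_{\partial D}g|u|.
\]
At $\rho=0$ the quotient $|q|^2/\rho$ is $0$ if $q=0$ and $\infty$ otherwise, so $E$ is weakly lower semicontinuous. Let $\hat G_k=G_k/\sqrt\rho$, with value $0$ at $\rho=0$. Then $\|\hat G_k\|_2^2\le Cg_k^2(1+E)$.

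We fix a radial mollifier $\vartheta_\ell$ supported in the ball $B_\ell$. We also fix truncations $T_K(z)=KT_1(z/K)$, where $T_1$ is smooth and concave, $T_1(z)=z$ for $z\le1$, and $T_1(z)=2$ for $z\ge3$.

\subsection{Weak formulation and main result}
\begin{definition}\label{def}
A \emph{dissipative martingale solution with traction} and initial law $\Lambda$ consists of a stochastic basis $(\Omega,\cF,(\cF_t),\PP)$ satisfying the usual conditions, independent $(\cF_t)$-Brownian motions $W_k$, and progressively measurable $\rho\ge0$, $q$, $u$, $\xi$ with the following properties.
\begin{itemize}
\item[(1)] The law of $(\rho,q)(0)$ is $\Lambda$. Almost surely, $\rho\in C_w([0,T];L^\gamma)$, $q\in C_w([0,T];L^{2\gamma/(\gamma+1)})$, $u\in L^2_tH^1_\rn$, $q=\rho u$ a.e., and $E(t)=E(\rho(t),q(t))$ is bounded. The field $\xi$ on $\Sigma$ is tangential and $|\xi|\le1$.
\item[(2)] Almost surely, for all $\psi\in C_c^\infty([0,T)\times\RR^3)$,
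\begin{equation}\label{eq:ren}
\int_Qb(\rho)(\partial_t\psi+u\cdot\nabla\psi)+(b(\rho)-\rho b'(\rho))\dv u\,\psi=-\int_Db(\rho(0))\psi(0).
\end{equation}
Here $b(z)=z$, or $b\in C^1[0,\infty)$ and $b'$ has compact support.
\item[(3)] For each $\varphi\in\cV$, almost surely for all $\tau$,
\begin{equation}\label{eq:mom}
\Big[\int_Dq\cdot\varphi\Big]_0^\tau=\int_0^\tau\!\!\int_D(\rho u\otimes u-\mathbb T):\nabla\varphi-\int_0^\tau\!\!\int_{\partial D}g\,\xi\cdot\varphi+\sum_k\int_0^\tau\!\!\int_DG_k\cdot\varphi\,dW_k.
\end{equation}
\item[(4)] Almost surely, the energy defect
\[
\cR(\tau)=E(0)-E(\tau)-\int_0^\tau\cD(u)+\frac12\sum_k\int_0^\tau\|\hat G_k\|_2^2+\sum_k\int_0^\tau\!\!\int_DG_k\cdot u\,dW_k
\]
satisfies $\cR(t)\le\cR(\tau)$ for $t=0$ and for a.e.\ $t$, and for all $\tau\ge t$.
\end{itemize}
\end{definition}

By (3), the tangential traction is $-g\xi$, so the first half of \eqref{eq:fric} is part of the definition. The second half reads $g\,\xi\cdot u=g|u|$. Adding (3) and (4) and using $|\xi|\le1$ gives the merged inequality \cite[(1.10)]{Tsu26}.

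We call $(t,x)\in\Sigma$ \emph{wet} if
\begin{equation}\label{eq:wet}
\limsup_{s\to0}s^{-6}\,\big|\{y\in D\cap B_s(x):\rho(t,y)>0\}\big|>0.
\end{equation}
It is thus enough that the fluid fill a fraction of order $s^3$ of $B_s(x)$ along a sequence of radii.

\begin{theorem}\label{thm:A}
Suppose that $D$ is of class $C^{1,1}$ and $\gamma>9/8$, or that $D$ is Lipschitz and $\gamma>3/2$. Let $0\le g\in L^1(\Sigma)$ and assume \eqref{eq:G}. Let $\Lambda$ be a Borel probability measure on $L^1(D)\times L^1(D)$ carried by $\{\rho\ge0,\ \int_D\rho>0,\ E(\rho,q)<\infty\}$. Then there is a solution in the sense of Definition \ref{def} such that, almost surely,
\[
\xi\cdot u=|u|\quad\text{at almost every wet point of }\Sigma.
\]
Moreover, $\EE\big(\sup_tE(t)+\int_0^T\cD(u)\big)^r\le C_r\int(1+E)^r\,d\Lambda$ for every $r>0$.
\end{theorem}

\begin{theorem}\label{thm:B}
Let $D$ be of class $C^{1,1}$, $\gamma>3$ and $0\le g\in L^1(0,T;L^{4/3}(\partial D))$. Then every solution in the sense of Definition \ref{def} has the following properties almost surely.
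\begin{itemize}
\item[(i)] $g\,\xi\cdot u=g|u|$ a.e.\ on $\Sigma$. That is, \eqref{eq:fric} holds on the whole wall.
\item[(ii)] $\cR$ agrees a.e.\ with a nondecreasing function whose derivative vanishes a.e.
\end{itemize}
\end{theorem}

\begin{remark}
One would like existence with the full law \eqref{eq:fric} for every $\gamma>1$. We do not prove this. We leave open the law at points that are not wet when $\gamma\le3$, and existence when $\gamma\le9/8$. Our moment bound concerns the dissipation, whereas \cite{Tsu26} states one for the full $L^2_tH^1$ norm of $u$. The former implies the latter whenever $\int_D\SSS(\nabla u):\nabla u$ is coercive on $H^1_\rn$.
\end{remark}

The exponent $9/8$, and the use of a bound on the momentum in $L^2_tH^{-1+\sigma}$ to obtain compactness, are due to Liu and Zhang \cite{LZ26}. They derive the bound from a determinant estimate. We prove the version needed here, with noise and up to a curved wall, from Serre's transport argument \cite{Ser18} and velocity averaging \cite{GLPS88}. The friction law is proved in Sections \ref{sec:defect} and \ref{sec:full}. The last step uses a relative energy in the spirit of \cite{FJN12,BFH18}, with the solution's own velocity at a fixed time as the comparison field.

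\section{Preliminaries}
\subsection{Elements of functional analysis}
We use the following known results.
\begin{itemize}
\item[(K)] \cite[Theorem 11.23]{FN17}. If $\rho\ge0$, $\int_D\rho\ge1/R$ and $\|\rho\|_\gamma\le R$, then
\[
\|v\|_{H^1}^2\le C(R)\int_D\big(\SSS(\nabla v):\nabla v+\rho|v|^2\big).
\]
\item[(B)] \cite[Theorem 11.17]{FN17}. Let $\cB f$ be the Bogovskii operator applied to $f-(f)_D$, where $(f)_D$ is the mean. Then $\dv\cB f=f-(f)_D$. For $1<r<\infty$, $\cB$ is bounded from $L^r$ to $W^{1,r}_0$ and from $(W^{1,r'})^*$ to $L^r$. It maps $C_c^\infty$ functions of mean zero into $C_c^\infty$.

Consequently, for bounded $f$, the field $\cB f$ is a limit in every $W^{1,r}$ of $C_c^\infty$ fields whose divergences converge boundedly a.e. It may therefore be used as a test function when the pressure is only integrable.
\item[(F)] \cite[Lemma 3.8]{FN17}. Let $(\rho_n,u_n)$ be renormalized solutions of \eqref{eq:mass} in a bounded open subset of $\RR^4$. Assume $\rho_n\rightharpoonup\rho$ in $L^1$ and $(u_n,\nabla u_n)\rightharpoonup(u,\nabla u)$ in $L^2$. If $\sup_K\limsup_n\|T_K(\rho_n)-T_K(\rho)\|_{L^r}<\infty$ for some $r>2$, then $(\rho,u)$ is a renormalized solution.
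\item[(T)] \cite[Theorems 2.12 and 4.8]{Vil03}. For a compactly supported probability density $f$ on $\RR^3$ there is a convex $1$-Lipschitz $\phi$ whose gradient transports $f$ to the uniform law on $B_1$. Its pointwise Hessian satisfies $\det\nabla^2\phi=|B_1|f$ a.e.\ on $\{f>0\}$.
\item[(S)] \cite[Theorem 8.2.1]{AGS08}. A weakly continuous solution $\rho\ge0$ of the continuity equation on $\RR^3$, of finite mass and with $\iint\rho|u|^2<\infty$, is the family of time marginals of a measure carried by integral curves of $u$.
\end{itemize}

\subsection{The friction defect}\label{sec:defect}
The wet set is not stable under limits, so we carry another quantity through the approximations. A \emph{friction defect} for $(\rho,u,\xi)$ is a function $w\in L^2_tH^1$ such that
\[
w\ge0\quad\text{and}\quad\rho w=0\quad\text{a.e.\ in }Q,\qquad|u|-\xi\cdot u\le w\quad\text{a.e.\ on }\Sigma.
\]

\begin{lemma}\label{lem:wet}
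If $|\xi|\le1$ and a friction defect exists, then $\xi\cdot u=|u|$ at a.e.\ wet point.
\end{lemma}
\begin{proof}
Fix $t$ and extend $w(t)$ to $H^1(\RR^3)$. For a.e.\ $x\in\partial D$, the mean $w_s$ over $B_s(x)$ tends to the trace $w(x)$, and $\int_{B_s(x)}|\nabla w|^2=o(s^2)$; see \cite[Sections 2.4, 4.8, 5.3]{EG92}. The Sobolev--Poincar\'e inequality gives
\[
|w_s|\,|\{w=0\}\cap B_s(x)|^{1/6}\le\|w-w_s\|_{L^6(B_s(x))}=o(s).
\]
Since $w=0$ where $\rho>0$, condition \eqref{eq:wet} forces $w(x)=0$.
\end{proof}

\begin{lemma}\label{lem:stab}
Let $u_n\rightharpoonup u$ in $L^2_tH^1$ and $\xi_n\rightharpoonup\xi$ in $L^2(\Sigma)$, with $|\xi_n|\le1$. Let $w_n\ge0$ be bounded in $L^2_tH^1$, with $|u_n|-\xi_n\cdot u_n\le w_n$ on $\Sigma$. Assume that $\rho_n\to\rho$, $\sqrt{\rho_n}u_n\to\sqrt\rho u$ and $\rho_nw_n\to0$ in measure. Then every weak limit point $w$ of $w_n+2|u_n-u|$ in $L^2_tH^1$ is a friction defect for $(\rho,u,\xi)$.
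\end{lemma}
\begin{proof}
On $\{\rho>0\}$ we have $w_n+2|u_n-u|\to0$ in measure, so $w=0$ there. On $\Sigma$ we have $|u|-\xi_n\cdot u\le w_n+2|u_n-u|$. Along the subsequence, both sides converge weakly in $L^2(\Sigma)$.
\end{proof}

\section{Approximation system}
\subsection{Outline of the proof of the main result}\label{sec:outline}
We solve the deterministic problem with an artificial pressure, and insert the noise as small jumps of the momentum at Poisson times. (A different splitting of flow and noise is used in \cite{Smi17}.) We then write the accumulated noise as a bounded shift of the velocity plus a finite measure. After that, all compactness estimates are pathwise, and test functions need not be adapted.

It suffices to prove Theorem \ref{thm:A} when
\begin{equation}\label{eq:red}
E\le E_0\quad\text{and}\quad\textstyle\int_D\rho\ge m_0>0\qquad\Lambda\text{-a.s.},
\end{equation}
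with the moment bound $C_r(1+E_0)^r$ for $r\ge2$, where $C_r$ does not depend on $E_0$ or $m_0$. Smaller $r$ then follow by Jensen's inequality. For general $\Lambda$, split the data into countably many Borel sets on which the mass is bounded below and $E$ varies by at most $1$. Solve the problem for each conditional law. Take the disjoint union of the probability spaces, weighted by $\Lambda$, with the index of the piece $\cF_0$-measurable.

\subsection{Solvability of the basic approximate problem}
Let $\Gamma=\max\{8,\gamma\}$, $p_\delta=p+\delta\rho^\Gamma$, $P_\delta=P+\delta\rho^\Gamma/(\Gamma-1)$, and let $E_\delta$ be the corresponding energy.

\begin{proposition}\label{prop:det}
Let $\delta>0$ and $s\in[0,T)$. Let $(\rho_s,q_s)$ have finite energy $E_\delta$ and positive mass, and let $y_s$ be a vector field with $|y_s|\le\rho_s$. On $[s,T]$ there is a solution $(\rho,q,u,\xi)$ with these data, in the sense of Definition \ref{def} with $p_\delta$, $E_\delta$ and $G_k=0$. It has a friction defect $w$ with
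\begin{equation}\label{eq:w}
\int_s^\tau\|w\|_{H^1}^2\le C_*\big(E_\delta(s)-E_\delta(\tau)+\tau-s\big)\qquad(s\le\tau\le T).
\end{equation}
The constant $C_*$ depends only on upper bounds for $E_\delta(s)$ and $1/\int\rho_s$. There is also a weakly continuous $y$ with $y(s)=y_s$ and
\begin{equation}\label{eq:y}
\partial_ty_i+\dv(y_iu)=0\ \text{ in }\RR^3,\qquad|y|\le\rho1_D,\qquad\int_D\frac{|y|^2}\rho(\tau)\le\int_D\frac{|y_s|^2}{\rho_s}.
\end{equation}
All these objects can be chosen as universally measurable functions of $(s,\rho_s,q_s,y_s)$.
\end{proposition}
\begin{proof}
We run the first two levels of the scheme of \cite[Sections 2--3]{FNP01}, with a smoothed boundary term as in \cite{NOS23}. Choose increasing finite-dimensional spaces $X_N\subset\cV$ such that each element of $\cV$ is the $H^1$ limit of a sequence from $\bigcup X_N$ that is bounded in $W^{1,\infty}$. Approximate the data in energy by data whose density is bounded above and away from zero. Solve $\partial_t\rho+\dv(\rho u)=\eps\Delta\rho$ with the Neumann condition, and, for $u(t),\varphi\in X_N$,
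\[
\frac d{dt}\int_D\rho u\cdot\varphi=\int_D(\rho u\otimes u+p_\delta\II-\SSS):\nabla\varphi-\eps\int_D(\nabla\rho\cdot\nabla)u\cdot\varphi-\int_{\partial D}g\,\xi\cdot\varphi,\qquad\xi=\frac u{\sqrt{N^{-2}+|u|^2}}.
\]
The parabolic equation is solved variationally, in $C_tL^2\cap L^2_tH^1$, which needs no smoothness of $\partial D$. Its solution depends on $u\in C_tX_N$ in a locally Lipschitz way. Since $u\cdot\rn=0$, the maximum principle bounds it above and below in terms of $\int\|\dv u\|_\infty$. A contraction argument gives a local solution. It is global by (K) and the identity
\[
\frac d{dt}E_\delta+\int_D\SSS:\nabla u+\int_{\partial D}g\,\xi\cdot u+\eps\int_DP_\delta''(\rho)|\nabla\rho|^2=0.
\]
The same two facts give \eqref{eq:w} with $u$ in place of $w$.

Now let $N\to\infty$ and then $\eps\to0$, as in \cite{FNP01}. In the first limit, $\nabla\rho$ converges strongly by the $L^2$ identity for the parabolic equation, which holds variationally because $\rho u\in L^2(Q)$. In the second, the $L^{\Gamma+1}$ bound comes from testing with $\cB\rho$, and the effective flux identity uses compactly supported test functions. Neither involves the boundary term. In both limits one obtains
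\[
(\rho,q)\ \text{converging in }C_w,\qquad u\ \text{weakly in }L^2_tH^1,\qquad(\rho,\sqrt\rho u)\ \text{strongly in }L^\Gamma(Q)\times L^2(Q).
\]
The boundary term is linear in $\xi$, which converges weakly-$*$. The energies converge for a.e.\ time and are lower semicontinuous at every time. Also $\xi\cdot u\ge|u|-1/N$, and $\int\cD$ is weakly lower semicontinuous. This gives (1)--(4).

Apply Lemma \ref{lem:stab} in both limits, starting with $w_N=1/N$. Each time \eqref{eq:w} is inherited, with a larger constant, by lower semicontinuity of the norm and of $E_\delta(\tau)$.

To construct $y$, give each curve in (S) the value of $y_s/\rho_s$ at its starting point as a weight, and take time marginals. Then $y/\rho$ is a conditional expectation of that weight, and Jensen's inequality gives the bounds in \eqref{eq:y}. Finally, the listed properties define a Borel relation between data and solutions in a product of Polish spaces. The Jankov--von Neumann theorem \cite[Theorem 18.1]{Kec95} provides the selection.
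\end{proof}

\subsection{Iteration scheme}
Let $(\rho_0,q_0)$ have law $\Lambda$ satisfying \eqref{eq:red}. For large $n$ put
\[
\delta=\delta_n=n^{-\Gamma-1},\qquad\rho_0^n=\min\{\rho_0,n\},\qquad q_0^n=q_0\rho_0^n/\rho_0.
\]
Then $\int\rho_0^n\ge m_0/2$, $E_\delta(\rho_0^n,q_0^n)\le E_0+1$, and $E_\delta(\rho_0^n,q_0^n)\to E(\rho_0,q_0)$.

Take Poisson times $\tau_j$ of rate $n$ and symmetric signs $\epsilon_{jk}$, independent of each other and of the data. Set $W^n_k(t)=n^{-1/2}\sum_{\tau_j\le t}\epsilon_{jk}$. Start from $(\rho_0^n,q_0^n)$ and $y=0$, and follow the selected solution until the next Poisson time. At $\tau_j$ put
\[
J_j=n^{-1/2}\sum_{k\le n}\epsilon_{jk}G_k(\rho,q_-),\qquad\beta_j=(y_-+J_j)1_{\{|y_-+J_j|>\rho\}},
\]
where the minus sign denotes left limits. Restart from $(\rho,\ q_-+J_j,\ y_-+J_j-\beta_j)$. This defines adapted processes $\rho_n,q_n,u_n,\xi_n,w_n,y_n$. They satisfy \eqref{eq:ren}, and \eqref{eq:mom} with pressure $p_\delta$ and noise $\sum_{k\le n}G_k(\rho,q_-)\,dW^n_k$.

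\begin{definition}
We write $(\delta,\rho,u)\in\cA(R)$ if $\rho\in C_w([0,T];L^\gamma)$ and $u\in L^2_tH^1_\rn$ satisfy \eqref{eq:ren}, and there are a field $z$ with $|z|\le1$ and a vector measure $\mathfrak f$ on $\ov Q$ such that
\[
\operatorname*{ess\,sup}_tE_\delta(\rho,\rho u)+\|u\|_{L^2_tH^1}+|\mathfrak f|(\ov Q)\le R
\]
and, for all Lipschitz $\varphi$ on $\ov Q$ with $\varphi\cdot\rn=0$,
\begin{equation}\label{eq:shift}
\int_Q\rho(u-z)\cdot(\partial_t+u\cdot\nabla)\varphi+p_\delta(\rho)\dv\varphi-\SSS(\nabla u):\nabla\varphi=-\int_{\ov Q}\varphi\cdot d\mathfrak f.
\end{equation}
\end{definition}

Let $\hat J_j=J_j/\sqrt\rho$. The energy jumps at $\tau_j$ by
\[
\Delta_j=\int_D\frac{q_-}{\sqrt\rho}\cdot\hat J_j+\frac12\|\hat J_j\|_2^2.
\]
Put $Y(t)=1+E_\delta(0)+\sum_{\tau_j\le t}\Delta_j$. Proposition \ref{prop:det} gives, for $t=0$ and a.e.\ $t$, and all $\tau\ge t$,
\begin{equation}\label{eq:en}
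E_\delta(\tau)+\int_t^\tau\cD(u_n)\le E_\delta(t)+Y(\tau)-Y(t).
\end{equation}

\begin{proposition}\label{prop:bounds}
For $r\ge2$, $\EE\sup_tY^r\le C_r(1+E_0)^r$. There are random variables $R_n$, bounded in probability, with $(\delta_n,\rho_n,u_n)\in\cA(R_n)$ and $\|w_n\|_{L^2_tH^1}\le R_n$.
\end{proposition}
\begin{proof}
By \eqref{eq:en}, $1+E_\delta\le Y$. Condition on the Poisson times and write $Y_j=Y(\tau_j)$, with $Y_0=Y(0)$. Given the past, the mean of $\Delta_j$ lies in $[0,CY_{j-1}/n]$. By Khintchine's inequality, the conditional mean of $|\Delta_j|^r$ is at most $C_rn^{-r/2}Y_{j-1}^r$. So $(Y_j)$ is a submartingale, and Taylor's formula gives $\EE Y_j^r\le(1+C_r/n)\EE Y_{j-1}^r$. Apply Doob's inequality and average over the Poisson number of jumps, which has mean $nT$. This proves the moment bound.

The bounds on $u_n$ and $w_n$ follow from (K) and \eqref{eq:w}, because the losses of energy between the jumps add up to at most $Y(T)$.

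The field $q_n-y_n$ jumps by $\beta_j$. Hence \eqref{eq:shift} holds with $z=y_n/\rho_n$. The measure $\mathfrak f$ consists of the $\beta_j$, the traction $-g\xi_n$, and the values of $q_n-y_n$ at times $0$ and $T$. Only the $\beta_j$ remain to be bounded. With $y_+$ the value after the jump,
\[
|\beta_j|\le\frac{|\beta_j|^2}\rho=\frac{|y_-+J_j|^2}\rho-\frac{|y_+|^2}\rho.
\]
Sum over $j$, using \eqref{eq:y} and $y(0)=0$:
\[
\sum_j\|\beta_j\|_1\le\sum_j\Big(2\int_D\frac{y_-\cdot J_j}\rho+\|\hat J_j\|_2^2\Big).
\]
The first terms have mean zero. The second terms have total mean $\EE\int_0^T\sum_{k\le n}\|\hat G_k\|_2^2\le C$.
\end{proof}

\section{Vanishing artificial pressure limit}
In the next two subsections $(\delta,\rho,u)\in\cA(R)$. Constants may depend on $R$, but not on $\delta$.

\subsection{Uniform estimates}
\begin{proposition}\label{prop:key}
Under the hypotheses of Theorem \ref{thm:A} there are $\sigma=\sigma(\gamma)\in(0,\frac12)$ and a function $\mathsf m$ with $\|\mathsf m\|_{L^2(0,T)}\le C$ such that, for a.e.\ $t$ and all $\psi$,
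\begin{equation}\label{eq:key}
\int_D\rho(1+|u|)|\psi|\le\mathsf m(t)\|\psi\|_{H^{1-\sigma}(\RR^3)}.
\end{equation}
Moreover, $\rho(1+|u|^2)$ is bounded in $L^1_tL^{r_0}$ for some $r_0>1$.
\end{proposition}
\begin{proof}
Assume \eqref{eq:key}, extend $u$ to $\RR^3$, and take $\psi=|u|^{1+2\sigma}$. Since $W^{1,6/(3+2\sigma)}\subset H^{1-\sigma}$, we get $\int\rho|u|^{2+2\sigma}\le C\mathsf m\|u\|_{H^1}^{1+2\sigma}$. With $1/r_0=(1+\sigma/\gamma)/(1+\sigma)$, H\"older's inequality gives
\[
\|\rho|u|^2\|_{r_0}\le\|\rho\|_\gamma^{\sigma/(1+\sigma)}\Big(\int_D\rho|u|^{2+2\sigma}\Big)^{1/(1+\sigma)}\le C(\mathsf m^2+\|u\|_{H^1}^2).
\]
This proves the last assertion.

For $\gamma>3/2$, \eqref{eq:key} follows from Sobolev's embedding, since $2\gamma/(\gamma+1)>6/5$. So let $D$ be $C^{1,1}$ and put $\gamma_0=\min\{\gamma,4/3\}>9/8$.

\emph{Step 1: reflection.} Locally $D=\{x_3>f(x')\}$ with $f\in C^{1,1}$. Let $\mathsf n=(-\nabla f,1)$, let $\theta$ be a mollifier on $\RR^2$, and set
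\[
X(y)=(y',f(y'))+y_3\int\mathsf n(y'-y_3y'')\theta(y'')\,dy''.
\]
Integration by parts in $y''$ shows that $\nabla X$ is Lipschitz and that $\partial_3X=\mathsf n$ on $\{y_3=0\}$. So $\Phi=X^{-1}$ is a $C^{1,1}$ chart that flattens the boundary, and $\partial_\rn\Phi_1=\partial_\rn\Phi_2=0$.

Put $\Phi^\pm=(\Phi_1,\Phi_2,\pm\Phi_3)$, and let $0\le\chi\le1$ be a smooth cutoff supported in the chart. Let $\varrho$ be the sum of the push-forwards of $\chi^4\rho\,dx$ under $\Phi^+$ and $\Phi^-$. Define $v$ and $\zeta$ by $v\circ\Phi^\pm=\nabla\Phi^\pm u$ and $\zeta\circ\Phi^\pm=\nabla\Phi^\pm z$. For interior patches use the identity chart and no reflection. Then $|\zeta|\le C$, and for $0<r\le1$,
\begin{equation}\label{eq:refl1}
\partial_t\varrho+\dv(\varrho v)=f_0,\qquad|f_0|\le Cr^{-1}\varrho|v|+r^3f_1,\qquad\|f_1\|_{L^\infty_tL^1}\le C.
\end{equation}
Indeed, $f_0$ is the push-forward of $4\chi^3\rho u\cdot\nabla\chi$, and $\chi^3\le\chi^4/r+r^3$.

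For any smooth vector field $\psi$, the field $\varphi=\chi^4\sum_\pm(\nabla\Phi^\pm)^T\psi\circ\Phi^\pm$ is Lipschitz. On $\partial D$ it equals $2\chi^4(\psi_1\nabla\Phi_1+\psi_2\nabla\Phi_2)$, which is tangential. Inserting it in \eqref{eq:shift} gives
\begin{equation}\label{eq:refl2}
\Big|\iint\varrho(v-\zeta)\cdot(\partial_t+v\cdot\nabla)\psi+(\Pi-\Xi):\nabla\psi\Big|\le C\sup|\psi|.
\end{equation}
Here $\Pi\ge c\varrho^\gamma\II$ is the transformed pressure tensor, and the transformed viscous stress $\Xi$ is bounded in $L^2$. All fields are supported in a fixed ball $B$.

\emph{Step 2: convex test functions in a moving frame.} For $|\omega|<1$ put $\Xi_\omega(x)=\int_0^T\Xi(t,x+t\omega)\,dt$. Its Fourier transform at $\varkappa$ is the space-time transform $\tilde\Xi(-\omega\cdot\varkappa,\varkappa)$. Hence
\[
\int_{|\omega|<1}|\varkappa|\,|\hat\Xi_\omega(\varkappa)|^2d\omega\le C\int_\RR|\tilde\Xi(\tau,\varkappa)|^2d\tau,
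\]
and we can fix $\omega$ with $\|\Xi_\omega\|_{H^{1/2}}\le C$.

Let $\eta=c\exp(-\sqrt{1+|x|^2})$ have integral $1$, and put $\eta_r=r^{-3}\eta(\cdot/r)$. Note that $|\nabla\eta_r|\le\eta_r/r$. For a convex $1$-Lipschitz $\phi$ put $\phi_r=\eta_r*\phi$, and take $\psi=\nabla\phi_r(x-t\omega)$ in \eqref{eq:refl2}. The matrix $H=\nabla\psi$ is nonnegative, $|H|\le C/r$, and $\int\tr H\le C$ on any fixed ball. Therefore a fixed smooth localization $F$ of $\nabla\phi_r$ satisfies
\[
\|F(\cdot+h)-F\|_{L^2}^2\le C\min\{|h|^2/r,|h|,1\},\qquad\text{so}\qquad\|F\|_{H^{1/2}}^2\le C\log(2/r).
\]
It follows that $|\iint\Xi:H|\le C\log(2/r)^{1/2}$. Next,
\[
(v-\zeta)\cdot H(v-\omega)\ge\tfrac12v\cdot Hv-C\tr H,\qquad C\varrho\le\tfrac c2\varrho^\gamma+C'1_B.
\]
Thus \eqref{eq:refl2} yields
\[
\int A:\nabla^2\phi\le C\log(2/r)^{1/2},\qquad A(x)=\int_0^T\eta_r*\big(\varrho v\otimes v+(\varrho+\varrho^{\gamma_0})\II\big)(t,x+t\omega)\,dt.
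\]
We have dropped the singular part of the Hessian of $\phi$, which is nonnegative.

Let $Z=\int_{B_l}(\det A)^{1/2}$ and, if $Z>0$, choose $\phi$ by (T) with $f=(\det A)^{1/2}1_{B_l}/Z$. Since $A:\nabla^2\phi\ge3(\det A\det\nabla^2\phi)^{1/3}$, we obtain $Z^{2/3}\le C\log(2/r)^{1/2}$. Let $l\to\infty$:
\begin{equation}\label{eq:det}
\int_{\RR^3}(\det A)^{1/2}\le C\log(2/r).
\end{equation}

\emph{Step 3: the continuity equation.} Fix $x$. Let $\alpha(t)$ and $e(t)$ be the values of $\eta_r*\varrho$ and $\eta_r*(\varrho(1+|v|^2))$ at $(t,x+t\omega)$. Then $\alpha\le e\le Cr^{-3}$. Put
\[
\mathsf P=\int_0^T\alpha^{\gamma_0},\qquad\mathsf K=\int_0^Te,\qquad\alpha_*=\max\alpha.
\]
By Jensen's inequality $A\ge\mathsf P\II$, and also $\tr A\ge\mathsf K$. Hence $\det A\ge\mathsf P^2\mathsf K/3$.

Let $K\ge4$ and suppose that $\alpha_*>K$. By \eqref{eq:refl1}, $|\alpha'|\le Cr^{-1}\sqrt{\alpha e}+C$, and the last term can be absorbed where $\alpha\ge1$. Moreover, $\min\alpha^{(\gamma_0+1)/2}\le T^{-1}(\mathsf{PK})^{1/2}$. Integrating the derivative of $\max\{\alpha,1\}^{(\gamma_0+1)/2}$ therefore gives
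\[
\alpha_*^{\gamma_0+1}\le Cr^{-2}\mathsf{PK}.
\]
Using H\"older's inequality and then the fourth root of this bound, we find
\[
\int_0^T\alpha e\le\mathsf K^{1/4}\Big(\int_0^T\alpha^{4/3}e\Big)^{3/4}\le Cr^{-9/4}\alpha_*^{1-3\gamma_0/4}\mathsf P^{3/4}\mathsf K^{1/4}\le Cr^{-11/4}K^{3/4-\gamma_0}\,\mathsf P\mathsf K^{1/2}.
\]
If $\alpha_*\le K$, then $\int\alpha e\le K\mathsf K$. Integrate in $x$, use \eqref{eq:det}, and take $K=4r^{-11/(4\gamma_0+1)}$:
\[
\iint|\eta_r*(\varrho(1+|v|))|^2\le2\iint\alpha e\le Cr^{-11/(4\gamma_0+1)}\log(2/r).
\]
Multiply by $r^{2-2\sigma}$ and sum over dyadic $r\le1$. This bounds $\varrho(1+|v|)$ in $L^2_tH^{-1+\sigma}$ for $0<2\sigma<(8\gamma_0-9)/(4\gamma_0+1)$. Absolute values, cutoffs and changes of chart are bounded on $H^{1-\sigma}$. A finite cover of $\ov D$ now gives \eqref{eq:key}.
\end{proof}

\subsection{Strong convergence of the densities}
Put $\nu=\frac43\mu+\lambda$, and let $F=p_\delta(\rho)-\nu\dv u$ be the effective viscous flux.

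\begin{lemma}\label{lem:flux}
Let $\chi\in C_c^\infty(Q)$, and let $b\in C^1$ have compactly supported derivative. For small $\ell$,
\begin{equation}\label{eq:flux}
\Big|\int_Q\chi F\,\big(b(\rho)-\vartheta_\ell*b(\rho)\big)\Big|\le C(\chi)\,\ell^\sigma\sup_s\big(|b(s)|+|sb'(s)|\big).
\end{equation}
Furthermore, $\int_Qp_\delta(\rho)1_{\{\rho>K\}}\to0$ as $K\to\infty$, uniformly on $\cA(R)$.
\end{lemma}
\begin{proof}
Normalize the supremum to be $1$. Let $\Psi$ be the Newtonian potential with $\Delta\Psi=\vartheta_{\ell/2}-\vartheta_\ell$. It is supported in $B_\ell$, and $|\nabla^j\Psi|\le C\ell^{-1-j}$. Test \eqref{eq:shift} with $\varphi=\chi\psi$, where $\psi=\nabla\Psi*b(\rho)$; mollification in time justifies this. We have $|\psi|\le C\ell$, and
\[
\int\SSS:\nabla\varphi=\int\mu\curl u\cdot\curl\varphi+\nu\dv u\dv\varphi.
\]
So the measure $\mathfrak f$ and the terms with a derivative of $\chi$ contribute $O(\ell)$. By \eqref{eq:ren},
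\[
(\partial_t+u\cdot\nabla)\psi=\int\nabla^2\Psi(x-y)(u(x)-u(y))b(\rho(y))\,dy+\nabla\Psi*\big((b-\rho b')\dv u\big).
\]
After multiplication by $\chi$, this is bounded by $C\ell\|\nabla u\|_2$ in $L^2$ and by $C\|\nabla u\|_2$ in $H^1$. It is therefore bounded by $C\ell^\sigma\|\nabla u\|_2$ in $H^{1-\sigma}$. With \eqref{eq:key} we get $|\int_Q\chi F\,(\vartheta_{\ell/2}-\vartheta_\ell)*b(\rho)|\le C\ell^\sigma$. Summing over the scales $2^{-j}\ell$ proves \eqref{eq:flux}.

Now take $\chi\ge0$ and $b=\theta(\cdot/K)$, where $\theta$ increases from $0$ on $[0,\frac12]$ to $1$ on $[1,\infty)$. Since $\|b(\rho)\|_1\le C/K$,
\[
\int_Q\chi p_\delta1_{\{\rho>K\}}\le C(\chi)\big(\ell^\sigma+\ell^{-3}K^{-1}+K^{-1/2}\big).
\]
This controls the tails on compact subsets of $Q$. Short time intervals at $0$ and $T$ are controlled by the energy. For the wall, test \eqref{eq:shift} with $\cB1_{\{d<\eps\}}$. By Proposition \ref{prop:key} and (B), $\int_Qp_\delta1_{\{d<\eps\}}\le C\eps^{1/r}$ for $r>\max\{3,r_0'\}$.
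\end{proof}

\begin{proposition}\label{prop:comp}
Let $(\delta_n,\rho_n,u_n)\in\cA(R)$ with $\delta_n\to0$. Assume that $\rho_n\to\rho$ in $C_w([0,T];L^\gamma)$, $\rho_n(0)\to\rho(0)$ in $L^1$, $u_n\rightharpoonup u$ in $L^2_tH^1$, and $\rho_nu_n\to q$ in $L^2_tH^{-4}(D)$. Then $q=\rho u$, the limit satisfies \eqref{eq:ren}, and
\[
\rho_n\to\rho\text{ in }L^\gamma(Q),\qquad\delta_n\rho_n^\Gamma\to0\text{ in }L^1(Q),\qquad\sqrt{\rho_n}u_n\to\sqrt\rho u\text{ in }L^2(Q).
\]
\end{proposition}
\begin{proof}
We follow \cite{FNP01,LZ26}. Bars denote weak limits along a subsequence. By \eqref{eq:ren}, $T_K(\rho_n)\to\ov{T_K}$ in $C_w([0,T];L^2)$, so $T_K(\rho_n)u_n\rightharpoonup\ov{T_K}u$. Since $\|(\rho_n-T_K(\rho_n))u_n\|_1\le CK^{(1-\gamma)/2}$, we get $q=\rho u$ and the continuity equation.

By Lemma \ref{lem:flux}, $p(\rho_n)$ is equi-integrable and $\delta_n\rho_n^\Gamma\to0$. In \eqref{eq:flux} with $b=T_K$, the mollified term converges uniformly. Letting $n\to\infty$ and then $\ell\to0$ gives
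\[
\mathsf C_K:=\ov{pT_K}-\ov p\,\ov{T_K}=\nu\big(\ov{T_K\dv u}-\ov{T_K}\dv u\big).
\]
Put $\mathsf o_K=\limsup_n\|T_K(\rho_n)-T_K(\rho)\|_{L^{\gamma+1}(Q)}$. We have
\[
(p(s)-p(s'))(T_K(s)-T_K(s'))\ge a|T_K(s)-T_K(s')|^{\gamma+1},\qquad\ov p\ge p(\rho),\qquad\ov{T_K}\le T_K(\rho).
\]
Hence $a\,\mathsf o_K^{\gamma+1}\le\int_Q\mathsf C_K\le C\mathsf o_K$, and $\mathsf o_K$ is bounded.

Extend $\rho_n$ by zero outside $D$, and $u_n$ by a Sobolev extension. For $t<0$ extend the pair by $(\rho_n(0),0)$. Then (F) gives \eqref{eq:ren} for the limit. By approximation, both equations can be used with the convex function $L_K(s)=s\int_1^sT_K(z)z^{-2}dz$. Subtracting them and using $\ov{L_K}\ge L_K(\rho)$, we find
\[
\nu^{-1}\int_Q\mathsf C_K\le\int_Q(T_K(\rho)-\ov{T_K})\dv u.
\]
As $K\to\infty$, the difference $T_K(\rho)-\ov{T_K}$ tends to $0$ in $L^1$ and is bounded in $L^{\gamma+1}$. So it tends to $0$ in $L^2$, and $\mathsf o_K\to0$. Thus $\rho_n\to\rho$ in $L^1$, and in $L^\gamma$ by equi-integrability.

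The momenta are bounded in $L^\infty_tL^{2\gamma/(\gamma+1)}$, so their extensions by zero converge in $L^2_tH^{-4}(\RR^3)$. By \eqref{eq:key} and interpolation, they converge in $L^2_tH^{-1}(\RR^3)$. The limit also satisfies a bound of the form \eqref{eq:key}, so its duality pairing with $u$ is an integral. Hence $\int_Q\rho_n|u_n|^2\to\int_Q\rho|u|^2$. Since $\sqrt{\rho_n}u_n\rightharpoonup\sqrt\rho u$, the convergence is strong.
\end{proof}

\subsection{Asymptotic limit}
\begin{proof}[Proof of Theorem \ref{thm:A}]
The pairs $(\rho_n,q_n)$ are tight in the Skorokhod space of $H^{-4}(D)$-valued paths, by Aldous' criterion. Indeed, in probability they are bounded in $L^1$ uniformly in time, their drifts are bounded in $L^2_tH^{-3}$, and their martingale parts have Lipschitz predictable variation in $H^{-2}$. Since $\EE\sum_j\|J_j\|_1^4\le C/n$, the limit paths are continuous. The $W_k^n$ converge in law to independent Brownian motions.

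Add the variables $R_n$, $(\rho_0^n,q_0^n,E_{\delta_n}(0))\in L^1\times L^1\times\RR$, and $u_n,w_n,\xi_n$ with their weak topologies. By Jakubowski's theorem \cite{Jak97}, we may assume that along a subsequence all these variables converge almost surely, on a new probability space. Membership in $\cA(R_n)$ is an analytic condition, so it is preserved by equality of laws.

Let $(\cF_t)$ be the augmented filtration generated by the restrictions of the limits $\rho,q,u,\xi,W$ to $[0,t]$. Independence of future increments of $W^n$ from the past passes to the limit. So the $W_k$ are $(\cF_t)$-Brownian motions. We take progressively measurable versions of $u$ and $\xi$.

Proposition \ref{prop:comp} applies to almost every path and gives (1) and (2) of Definition \ref{def}. Lemmas \ref{lem:stab} and \ref{lem:wet} give the friction law at wet points.

Next, $\hat G_k(\rho_n,q_n)\to\hat G_k(\rho,q)$ in $L^2(Q)$. This follows from continuity on $\{\rho>0\}$ and from the majorant $g_k\sqrt{\rho_n}(1+|u_n|)$, which converges in $L^2$ to a function vanishing on $\{\rho=0\}$. Let $H^n_k$ be either $\int_DG_k\cdot\varphi$ or $\int_DG_k\cdot q_n/\rho_n$, evaluated at left limits, and put $H_k^n=0$ for $k>n$. Then $H^n$ converges to the corresponding limit $H$ in $L^2(\Omega\times(0,T);\ell^2)$, by Proposition \ref{prop:bounds} and Vitali's theorem.

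To pass to the limit in $\sum_k\int H^n_k\,dW^n_k$, we argue as in \cite{DGT11}. Replace $H^n_k$ by its mean over $(t-\eps,t)$, and keep only $k\le1/\eps$. After integration by parts, the new integrals converge uniformly in time, almost surely. The predictable covariation of $W^n_k$ and $W^n_l$ is $t\delta_{kl}$. So, by It\^o's isometry and Doob's inequality, the error tends to $0$ in mean square as $\eps\to0$, uniformly in $n$. Thus the stochastic integrals converge uniformly in time, in probability. This proves (3).

Finally, $\sum_{\tau_j\le t}\|\hat J_j\|_2^2-\int_0^t\sum_{k\le n}\|\hat G_k\|_2^2$ is a martingale with second moment $O(1/n)$. Hence, along a subsequence, $Y-Y(0)$ converges uniformly, almost surely, to the last two terms of $\cR$. The energies converge at $t=0$ and in $L^1(0,T)$. Lower semicontinuity in \eqref{eq:en} gives (4), and Fatou's lemma gives the moment bound.
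\end{proof}

\section{The friction law in the presence of vacuum}\label{sec:full}
We now assume the hypotheses of Theorem \ref{thm:B}. The energy inequality dissipates $\int g|u|$ on the wall, while the momentum equation accounts only for $\int g\,\xi\cdot u$. We show that at almost every time no additional energy is being lost, so the two quantities must agree.

Since $\gamma\ge2$, we have $\rho\in C([0,T];L^1)$ \cite[Lemma 11.14]{FN17}. So \eqref{eq:ren} can be integrated between any two times.

\subsection{Square integrability of the pressure}
\begin{proposition}\label{prop:L2}
Almost surely, $p(\rho(t))\in L^2(D)$ for a.e.\ $t$.
\end{proposition}
\begin{proof}
Put $U=1+\|u\|_{H^1}$ and $M=\sum_k\int G_k\,dW_k$. Since $\sum_k\|G_k\|_2^2\le C\|\rho\|_3^2U^2$, the process $M$ is a continuous local martingale in $L^2(D)$. Localize in $\|\rho\|_3$ and use $\int U^2$ as a clock. The Burkholder--Davis--Gundy inequality and Kolmogorov's criterion then give, with a random constant,
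\begin{equation}\label{eq:M}
\|M(s)-M(t)\|_2\le C\Big(\int_t^sU^2\Big)^{2/5}\qquad(t<s).
\end{equation}

Fix a path and $L\ge1$. Call $t$ \emph{good} if $t\le T-1/L$ and $\int_t^{t+h}U^2\le Lh$ for all $h\le1/L$. Almost every $t$ is good for some integer $L$. In what follows $t$ is good, and constants may depend on $L$ and the path, but not on $t$.

\emph{Step 1: an estimate at one level.} Choose $\theta\in C_c^\infty(\frac12,4)$ with $0\le\theta\le1$ and $\theta=1$ on $[1,2]$. For $K\ge1$ put
\[
b_K=\theta(p(\rho)/K)^2,\qquad V_K=\int_Db_K.
\]
Define $\pi$ by $\int\pi f=\int\SSS:\nabla\cB f$ for $f\in L^2$, so that $\|\pi\|_2\le CU$. Let
\[
d_K=\big\|(|\nabla u|+|\pi|)1_{\{K/2<p<4K\}}\big\|_2.
\]
Then $d_K\le CU$ and $\sum_{K=2^j}d_K^2\le CU^2$. By \eqref{eq:ren},
\begin{equation}\label{eq:V}
\partial_tb_K+\dv(b_Ku)=f_K,\qquad|f_K|\le Cb_K^{1/2}|\dv u|,\qquad|(V_K^{1/2})'|\le Cd_K.
\end{equation}
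Fix $s_0\in(6,2\gamma)$ and $s_1\in(\frac32,\min\{3,\gamma/2\})$, and define
\[
[\rho]_h=\inf\big\{\|\rho'\|_{s_0}+h^{1/\gamma-2/s_1}\|\rho''\|_{s_1}:\ \rho=\rho'+\rho''\big\},\qquad\kappa=\min\{\tfrac13-\tfrac2{s_0},\tfrac1{15}\}>0.
\]
Let $I\subset[t,t+h]$ be an interval, with $h\le1/L$. Suppose that $[\rho]_h\le\Theta$ on $I$, with $\Theta\ge1$, and that $\alpha:=\max_IV_K^{1/2}\le C_0h$. We claim that, with $C$ depending also on $C_0$,
\begin{equation}\label{eq:level}
K|I|\min_IV_K\le C\Theta\Big[\alpha\int_IUd_K+h^{1+\kappa}\int_IU^2+\frac{\alpha^2+\alpha h^{1+\kappa}}{|I|}\int_IU\Big].
\end{equation}

Take $\chi\in C_c^\infty(I)$ with $0\le\chi\le1$, equal to $1$ on the middle half of $I$, and with $|\chi'|\le C/|I|$. Put $\Phi=\cB b_K$ and $\tilde q(s)=q(s)-M(s)+M(t)$. The equation for $\tilde q$ has no stochastic term, and testing it with $\chi\Phi$ gives
\[
\int_I\chi\int_Dp\,b_K=\int_I\chi\int_D\big[(b_K)_D\,p+\pi b_K-q\otimes u:\nabla\Phi-\tilde q\cdot\partial_t\Phi\big]-\int_I\chi'\int_D\tilde q\cdot\Phi.
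\]
The left side is at least $\frac14K|I|\min_IV_K$. The first two spatial integrals on the right are at most $C\alpha^2$ and $\alpha d_K$.

For the others, note that $\partial_t\Phi=\cB f_K-\cB\dv(b_Ku)$, and that $\|f_K\|_s\le CV_K^{1/s-1/2}d_K$ for $1\le s\le2$. Property (B) and Sobolev's embedding give
\begin{align*}
\big\||u||\nabla\Phi|+|\partial_t\Phi|\big\|_{r'}&\le CV_K^{5/6-1/r}U,&\|\Phi\|_{r'}&\le C\alpha V_K^{5/6-1/r}&&(\tfrac65<r\le2),\\
\big\||u||\nabla\Phi|+|\partial_t\Phi|\big\|_{r'}&\le C\big(V_K^{5/6-1/r}U+\alpha d_K\big),&\|\Phi\|_{r'}&\le C\alpha^2&&(3<r<\infty).
\end{align*}
In the second line we used $L^1\subset(W^{1,r})^*$.

Pair the second line with $\rho'u$, taking $1/r=1/s_0+1/6$. Pair the first with $\rho''u$, taking $1/r=1/s_1+1/6$, and with $M(s)-M(t)$, taking $r=2$ and using \eqref{eq:M}. The $L^r$ norms of these three fields, multiplied by $V_K^{5/6-1/r}$, are at most
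\[
C\Theta h^{4/3-2/s_0}U,\qquad C\Theta h^{4/3-1/\gamma}U,\qquad Ch^{16/15}.
\]
Each is at most $C\Theta h^{1+\kappa}U$. Also $\|\rho'u\|_r\le C\Theta U$. This proves \eqref{eq:level}.

\emph{Step 2: a bound for $\Theta$.} For small $\eps>0$ let
\[
\Theta=1+\sup\{[\rho(s)]_h:\ \eps\le h\le1/L,\ t\le s\le t+h\}.
\]
This is finite, and the part of the supremum with $h\ge1/(2L)$ is bounded by the energy. Let $\eps\le h\le1/(2L)$, $s\in[t,t+h]$ and $V=V_K(s)>0$. Since $V\le C/K$, we have $H:=h+\sqrt V\le1/L$ for all $K$ above a fixed constant.

Let $I$ be the interval starting at $s$ with $\int_IU=c\sqrt V$, where $c\le1$ is a small constant. Then $I\subset[t,t+H]$, since $U\ge1$. By \eqref{eq:V}, $\frac12\sqrt V\le V_K^{1/2}\le\frac32\sqrt V$ on $I$. By the Cauchy--Schwarz inequality,
\[
\frac{c^2V}{|I|}=\frac{c\sqrt V}{|I|}\int_IU\le\int_IU^2\le LH.
\]
Apply \eqref{eq:level} with $H$ in place of $h$. Its left side is at least $c'KV^2/H$, and its right side is at most $C\Theta H^2$. So $KV^2\le C\Theta(h^3+V^{3/2})$, which gives
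\begin{equation}\label{eq:dist}
V_K(s)\le C\big[(\Theta/K)^2+h^{3/2}(\Theta/K)^{1/2}\big].
\end{equation}
After enlarging $C$, this holds for all $K\ge1$.

Put $\bar\rho=\Theta^{-1/\gamma}\rho(s)$. For $K\ge1$ the set $\{K\le p(\bar\rho)\le2K\}$ has measure at most $C(K^{-2}+h^{3/2}K^{-1/2})$. The first term dominates for $K\le1/h$, and the second for $K\ge1/h$. Sum over dyadic $K$, using $s_0<2\gamma$ and $s_1<\gamma/2$:
\[
\|\bar\rho1_{\{p(\bar\rho)\le1/h\}}\|_{s_0}\le C,\qquad\|\bar\rho1_{\{p(\bar\rho)>1/h\}}\|_{s_1}\le Ch^{2/s_1-1/\gamma}.
\]
Thus $\Theta\le C\Theta^{1/\gamma}$, and $\Theta\le C$ independently of $\eps$. Let $\eps\to0$.

\emph{Step 3: summation over the levels.} Let $N\ge1$, $h=N/K\le1/(2L)$ and $I=[t,t+h]$. By \eqref{eq:dist}, $\alpha\le C_0h$ with $C_0$ independent of $N$. Put $\bar d^{\,2}=h^{-1}\int_Id_K^2$. From \eqref{eq:level} and \eqref{eq:V},
\[
N\min_IV_K\le C_1\big(\alpha^2+h^2\bar d^{\,2}+h^{2+\kappa}\big),\qquad\alpha^2\le2\min_IV_K+Ch^2\bar d^{\,2},
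\]
where $C_1\ge1$ does not depend on $N$. Fix $N=4C_1$. For all large $K$ we obtain
\[
K^2V_K(t)\le C\Big(\frac1h\int_t^{t+h}d_K^2+K^{-\kappa}\Big).
\]
Integrate over the good times and sum over dyadic $K$. The right side has a finite sum, because $\sum d_K^2\le CU^2$. So $\|p(\rho(t))\|_2^2$ is integrable over the good times, for every $L$.
\end{proof}

\subsection{The energy balance at almost every time}
\begin{proof}[Proof of Theorem \ref{thm:B}]
By (4), $\cR$ agrees a.e.\ with a nondecreasing left-continuous function $\tilde\cR\le\cR$. By Fubini's theorem, almost every deterministic $t$ has the following properties almost surely:
\begin{itemize}
\item $p(\rho(t))\in L^2$, $u(t)\in H^1_\rn$ and $q(t)=\rho(t)u(t)$;
\item $\cR(t)=\tilde\cR(t)$, and $\tilde\cR'(t)$ exists;
\item $t$ is an $L^2$ Lebesgue point of $u$ in $H^1$ and of $(\hat G_k)$ in $\ell^2(L^2)$;
\item $t$ is a Lebesgue point of $g\xi$ in $L^{4/3}(\partial D)$ and of $\int_{\partial D}g|u|$.
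\end{itemize}
Fix such a $t$ and put $\mathfrak d=\int_{\partial D}g(|u|-\xi\cdot u)(t)\ge0$. It suffices to show that $\mathfrak d+\tilde\cR'(t)=0$ almost surely.

Below, $h\to0$, $K=1/h$ and $I=[t,t+h]$. Constants may be random, and the symbols $o$ and $O$ are meant almost surely, uniformly on $I$.

\emph{Step 1: the comparison velocity.} Let $\ell=h^{2/3}$, extend $u(t)$ to $H^1(\RR^3)$, and put $u_\ell=\vartheta_\ell*u(t)$. Then
\[
\|u_\ell-u(t)\|_2=o(\ell),\qquad\|u_\ell\|_\infty=O(\ell^{-1/2}),\qquad\|\nabla u_\ell\|_\infty=o(\ell^{-3/2}).
\]
Let $\mathsf N$ be a Lipschitz extension of $\rn$, and put $f=u_\ell\cdot\mathsf N$. Since $u(t)\cdot\mathsf N\in H^1_0(D)$, we have $\|f\|_{L^2(\{d<2\ell\})}=o(\ell)$. With the gradient bound, this gives $\sup_{\{d<\ell\}}|f|=o(\ell^{-1/2})$. Define
\[
v_h=u_\ell-(1-d/\ell)_+f\,\mathsf N\in\cV.
\]
This field is $\cF_t$-measurable, and $\|v_h-u(t)\|_2=o(\ell)$.

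Fix $\eps\in(0,1)$. Choose simple $\cF_t$-measurable fields $F_k\in C_c^\infty(D)$, only finitely many of them nonzero, such that
\[
\sum_k\|\hat G_k(t)-\sqrt{\rho(t)}F_k\|_2^2<\eps
\]
on an event $\Omega_\eps$ of probability at least $1-\eps$. On $\Omega_\eps$, for small $h$,
\begin{equation}\label{eq:F}
\int_I\sum_k\|\hat G_k-\sqrt\rho F_k\|_2^2\le\eps h.
\end{equation}
Put $v(s)=v_h+\sum_kF_k(W_k(s)-W_k(t))$. By the estimates above,
\begin{equation}\label{eq:v}
\|v-u(t)\|_{H^1}=o(1),\quad\|v\|_\infty=O(h^{-1/3}),\quad\|\nabla v\|_\infty=o(h^{-1}),\quad\int_I\|u-v\|_{H^1}^2=o(h).
\end{equation}

\emph{Step 2: the relative energy.} Let $p_K=T_K(p)$ and $P_K(\rho)=\rho\int_0^\rho p_K(z)z^{-2}dz$. Put $\mathcal O=\{p>2^{\gamma+2}K\}$. Then
\begin{equation}\label{eq:PK}
0\le P-P_K\le CK^{-1}p^21_{\{p>K\}},\qquad p\le C(P-P_K)\text{ on }\mathcal O,\qquad p\le Cp_K\text{ off }\mathcal O.
\end{equation}
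For the middle bound, note that on $\mathcal O$ we have $(p-p_K)(z)\ge p(z)/2$ for $z\in[\rho/2,\rho]$. By \eqref{eq:ren},
\[
\frac d{ds}\int_DP_K=-\int_Dp_K\dv u,\qquad\Big|\frac d{ds}\|p_K\|_2^2\Big|\le CK\|p_K\|_2\|\dv u\|_2.
\]
Since $p(\rho(t))\in L^2$ and $Kh=1$, the second relation gives
\begin{equation}\label{eq:pK}
\sup_I\|p_K\|_2=O(1).
\end{equation}
Define
\[
\cE=\int_D\frac{|q-\rho v|^2}{2\rho}+P-P_K=E-\int_D\big(q\cdot v-\tfrac12\rho|v|^2+P_K\big),\qquad\cE_*=\sup_I\cE<\infty.
\]
We have $\rho(t)\in L^6$, since $2\gamma>6$. At time $t$,
\[
\int_D\rho|u-v_h|^2\le\|\rho\|_6\|u-v_h\|_2^{3/2}\|u-v_h\|_6^{1/2}=o(h).
\]
Together with \eqref{eq:PK}, this gives $\cE(t)=o(h)$.

The field $v$ is a finite combination of $\cF_t$-measurable elements of $\cV$ with scalar semimartingale coefficients. It\^o's product rule, \eqref{eq:ren}, \eqref{eq:mom} and the definition of $\cR$ give, for $\tau\in I$,
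\begin{equation}\label{eq:rel}
\begin{aligned}
\big[\cE+\cR\big]_t^\tau&+\int_t^\tau\!\!\int_{\partial D}g(|u|-\xi\cdot v)=\frac12\int_t^\tau\sum_k\|\hat G_k-\sqrt\rho F_k\|_2^2+\mathcal N(\tau)\\
&+\int_t^\tau\!\!\int_D\big[(p_K\II-\SSS(\nabla u)):\nabla(u-v)-(p-p_K)\dv v-\rho(u-v)\cdot(u\cdot\nabla)v\big],
\end{aligned}
\end{equation}
where
\[
\mathcal N(\tau)=\sum_k\int_t^\tau\!\!\int_D\sqrt\rho(u-v)\cdot(\hat G_k-\sqrt\rho F_k)\,dW_k.
\]

\emph{Step 3: the deterministic terms.} The trace maps $H^1$ into $L^4(\partial D)$. So the boundary integral in \eqref{eq:rel} equals $(\tau-t)\mathfrak d+o(h)$.

The first term on the second line of \eqref{eq:rel} contributes $o(h)$, by \eqref{eq:v} and \eqref{eq:pK}. For the second term, \eqref{eq:PK} gives
\[
\int_D|p-p_K||\nabla v|\le C\|\nabla v\|_\infty\cE+C\|p_K\|_2\|\nabla v\,1_{\{p>K\}}\|_2.
\]
The last norm is $o(1)$, because $|\{p>K\}|\le Ch$ and $\nabla v\to\nabla u(t)$ in $L^2$.

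In the third term write $u\cdot\nabla=(u-v)\cdot\nabla+v\cdot\nabla$. The first part is at most $C\|\nabla v\|_\infty\cE$. On $\mathcal O$ we have $\rho|v|^2\le CpK^{1/\gamma-1}K^{2/3}\le Cp$. So by Young's inequality and \eqref{eq:PK}, the second part obeys the same bound there. Off $\mathcal O$ it is at most
\[
\|\rho1_{\mathcal O^c}\|_6\|u-v\|_6\|v\|_6\|\nabla v\|_2\le C\|u-v\|_{H^1},
\]
by \eqref{eq:PK} and \eqref{eq:pK}. Altogether, the second line of \eqref{eq:rel} is at most $o(h)+o(1)\cE_*$.

\emph{Step 4: the martingale.} By the exponential martingale inequality, outside an event $A_h$ of probability at most $e^{-1/(2\sqrt\eps)}$,
\[
\mathcal N(\tau)\le\frac{\langle\mathcal N\rangle_\tau}{4\eps h}+\sqrt\eps\,h\qquad\text{for all }\tau\in I.
\]
When \eqref{eq:F} holds, $\langle\mathcal N\rangle_\tau\le2\eps h\,\cE_*$. Hence on $\Omega_\eps\setminus A_h$, for small $h$ and all $\tau\in I$,
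\[
\cE(\tau)+\tilde\cR(\tau)-\tilde\cR(t)+(\tau-t)\mathfrak d\le\big(\tfrac12+o(1)\big)\cE_*+\big(\tfrac32\sqrt\eps+o(1)\big)h.
\]
Taking the supremum over $\tau$ gives $\cE_*\le(3\sqrt\eps+o(1))h$. Taking $\tau=t+h$ then gives $\tilde\cR'(t)+\mathfrak d\le3\sqrt\eps+o(1)$.

So almost every point of $\Omega_\eps$ at which $\tilde\cR'(t)+\mathfrak d>3\sqrt\eps$ lies in $A_{1/j}$ for all large $j$. By Fatou's lemma,
\[
\PP\big(\tilde\cR'(t)+\mathfrak d>3\sqrt\eps\big)\le\eps+e^{-1/(2\sqrt\eps)}.
\]
Letting $\eps\to0$ proves (i) and (ii).
\end{proof}

\end{document}
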